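\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\title{A geometric construction of number fields with given ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

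Consider a number field $E$, a set $S$ of places of $E$ and a finite place
$u\in S$. Write $E_S$ for the largest subfield of $\overline{E}$ that is
unramified over $E$ outside $S$, and embed $\overline{E}$ in
$\overline{E_u}$. Following \cite{Ch}, we study the statement
\begin{equation}\tag{$P_{E,S,u}$}
\Gal(\overline{E_u}/E_u)\longrightarrow\Gal(E_S/E)\quad\text{is injective.}
\end{equation}
Equivalently, $E_S$ is dense in $\overline{E_u}$. When $S$ omits only finitely
many places, this follows from weak approximation. For finite $S$ the question
goes back to Greenberg and Milne, and the first examples are due to Chenevier.

\begin{thm}[{\cite[Theorem 1]{Ch}}]\label{T1}
Let $E$ be a CM field with maximal totally real subfield $F$. Let $v$ be a
finite place of $F$ that splits in $E$, let $u$ be a place of $E$ above $v$,
and let $l$ be a prime number different from the residue characteristic of $v$.
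If $S$ consists of the places of $E$ above $l$ or $v$, then $P_{E,S,u}$ holds.
\end{thm}

Since the local Galois group maps onto $\widehat{\Z}$, one obtains as in
\cite{Ch}:

\begin{cor}
For such $E$ and $S$, the profinite group $\Gal(E_S/E)$ has finite quotients of
order divisible by any given positive integer.
\end{cor}

Chenevier's proof builds automorphic forms on unitary groups, transfers them to
$\mathrm{GL}_n$ by base change and the Jacquet--Langlands correspondence, and
applies the local Langlands correspondence and the local-global compatibility
theorem of Harris and Taylor \cite{HT}. Chenevier and Clozel \cite{CC} later
treated $E=\Q$ and any $S$ containing two primes, using the twisted trace
formula and again \cite{HT}. Every proof known to us follows this route.

We prove Theorem \ref{T1} in full without automorphic forms, trace formulas or
any case of the Langlands correspondence. We use the moduli and deformation
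theory of abelian varieties, the Hodge--Tate sequence of a $p$-divisible group,
and basic facts of \'etale cohomology. None of the results we quote describes
the action of inertia on the cohomology of a variety with bad reduction.

Here is the plan. Let $K=E_u$, with residue characteristic $p$. In
\S\ref{shimura} we write down a tower $(Y_i)$ of projective varieties over $E$,
with group $\PGL_n(\OO_K)$ and with good reduction outside $S$. We must show
that a given $\sigma\neq1$ in $\Gal(\Kb/K)$ acts nontrivially on their
cohomology modulo $l$, for suitable $n$. Choose a matrix
$\beta\in\mathrm{M}_n(\OO_K)$ whose eigenvalues are moved by $\sigma$. It
defines a character $\psi$ of a deep layer of the tower. In \S\ref{balls} we
show that over a small ball, $\psi$ cuts out the Kummer cover of the
exponential of a linear form. This cover is a union of balls, and contributes
nothing to the $\psi$-part of the cohomology, unless the linear form is small.
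That happens only when the Hodge--Tate filtration, a plane in $n$-space, is
close to a $\beta$-stable plane. So the $\psi$-part is a direct sum indexed by
pairs of eigenvalues of $\beta$, and $\sigma$ permutes the summands
accordingly (\S\ref{proof}). The sum is nonzero because its Euler
characteristic is. No summand has to be computed, which is why wild
ramification causes no difficulty.

Several ideas are borrowed. The moduli problem is a variant of those of
\cite{Ko,HT,RSZ}. The role of the zeros of $dh/h$ in the geometry of a Kummer
cover $s^{p^c}=h$ of a curve is central to Lepage's work \cite{Le} on
Tamagawa's resolution of nonsingularities. Lemma \ref{monodromy} is a finite
level form of the link between the Kodaira--Spencer and Hodge--Tate maps; see
\cite{Ka} for ordinary abelian varieties and \cite{Pa} for modular curves.
Tubes around the diagonal are a standard tool in ramification theory
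\cite{AS}. The closest local results are those of Boyarchenko and Weinstein
\cite{BW} and Takaya \cite{Ta}, who find supercuspidal representations in the
cohomology of neighbourhoods of unramified CM points. We have not seen the
argument of \S\ref{proof}, or this application, in the literature.

\medskip

{\it Notations.} The letter $C$ denotes a complete algebraically closed valued
extension of $\Kb$. We fix an isomorphism $\Z_p(1)\simeq\Z_p$ over $\Kb$. The
norm of a map between finite free $\OO_C$-modules is the largest absolute value
of its matrix entries. Cohomology has coefficients in a finite field $\Lambda$
of characteristic $l$. An exponent $\psi$ denotes the eigenspace for a
character $\psi$ of a finite $p$-group; taking it is exact.

\tableofcontents

\section{Construction of some Shimura varieties}\label{shimura}

Let $\zeta$ be a root of unity of order $l^3$. The field $E(\zeta)$ is CM and
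unramified over $E$ outside $l$, and complex conjugation moves its places above
$u$. Replacing $E$ by $E(\zeta)$, and $u$ by one of these places, can only
shrink $E_S$. So {\it we assume from now on that $\zeta\in E$}. Then $E/F$ is
unramified outside $l$. We denote by $\bar u\neq u$ the conjugate of $u$, and
we fix an embedding $E\subset\C$ and an even integer $n\geq4$.

\subsection{Deformations}\label{GM}

An abelian scheme or a $p$-divisible group $A$ has a universal vector extension
$\EE(A)$, with kernel $\omega(A)$ and Lie algebra $\HH(A)$. Thus
$\Lie A=\HH(A)/\omega(A)$. Let $I$ be a square-zero ideal in a ring $R$ in
which a prime number is nilpotent (the prime $p$, for $p$-divisible groups). We
use two facts from Grothendieck--Messing theory.

\begin{itemize}
\item[(D1)] For $A$ over $R/I$, the module $\HH(A)$ has a functorial lift
$\HH_R$ to $R$. Lifts of $A$ correspond to lifts of $\omega(A)$ to a direct
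summand of $\HH_R$, and a homomorphism lifts if and only if it respects these
summands \cite[V.1.6, V.1.10]{Me}.

\item[(D2)] Let $G,G'$ be two lifts of a $p$-divisible group, and let
$\kappa:\omega(G)\subset\HH_R\to I\cdot\Lie G'$ be the map comparing their
summands. There is a homomorphism $\rho:\EE(G)\to G'$ that is the projection
modulo $I$ and restricts to $\kappa$ on $\omega(G)$. Here $I\cdot\Lie G'$ is
identified with the kernel of reduction modulo $I$. (Compose the canonical
isomorphism $\EE(G)\simeq\EE(G')$ of \cite[IV.2.2]{Me} with the projection to
$G'$.)
\end{itemize}

\subsection{A moduli problem}

Let $R$ be an $\OO_E[1/l]$-algebra. A module $M$ over $\OO_E\otimes_\Z R$ is
the direct sum of the submodules $M_a$, for $a\in(\Z/l^3)^\times$, on which
$\zeta\otimes1$ acts as $1\otimes\zeta^a$. Fix a set $\Phi$ of representatives
of $(\Z/l^3)^\times/\{\pm1\}$ containing $-1$.

Given a power $D$ of $l$, consider abelian schemes $A/R$ of dimension
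$n[F:\Q]$, equipped with an action of $\OO_E$, a polarization of degree $D$
whose Rosati involution is complex conjugation on $\OO_E$, and a full level
$l^3$ structure. We require that
\begin{itemize}
\item[(i)] $(\Lie A)_a=0$ for $a\notin\Phi\cup\{1\}$;
\item[(ii)] $\LL:=(\Lie A)_1$ has rank $2$, and $\OO_E$ acts on it through
$\OO_E\to R$.
\end{itemize}
These are closed conditions, so the problem is represented by a
quasi-projective $\OO_E[1/l]$-scheme $\XX$ (see \cite[Theorem 7.9]{MFK} and
\cite[\S5]{Ko}). Let $X$ be its generic fibre.

The module $\HH=\HH(A)$ is locally free of rank $n$ over $\OO_E\otimes R$.
Indeed, the Dieudonn\'e module (or the rational homology) of a geometric fibre
is torsion free, and the elements of $\OO_E$ have rational characteristic
polynomials on it. Let $\VV=\HH\otimes_{\OO_E\otimes R}R$, a quotient of
$\HH_1$ of rank $n$. By (ii), the map $\HH_1\to\LL$ factors through $\VV$; put
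$\FF=\ker(\VV\to\LL)$. The polarization pairs $\HH_a$ perfectly with
$\HH_{-a}$, and $\omega=\omega(A)$ is Lagrangian. Therefore
\begin{equation}\label{hodge}
\begin{gathered}
\omega_1=\ker(\HH_1\to\LL),\qquad
\omega_a=\HH_a\quad(a\notin\Phi\cup\{1\}),\\
\omega_a=\omega_{-a}^{\perp}\quad(a\in\Phi).
\end{gathered}
\end{equation}
In particular $\omega_a=0$ for $a\in\Phi\smallsetminus\{-1\}$, and
$\omega_{-1}$ is the dual of $\LL$ with the conjugate action of $\OO_E$.

\begin{lemma}\label{moduli}
{\rm(a)} The scheme $\XX$ is smooth and projective over $\OO_E[1/l]$, of
relative dimension $d=2(n-2)$. Its tangent bundle is identified by {\rm(D1)}
with $\Hom(\FF,\LL)$.

{\rm(b)} For a suitable $D$, the Euler characteristic of $X(\C)$ is positive.
\end{lemma}

\begin{proof}
(a) By (D1), lifting a point across a square-zero ideal of an Artin ring means
lifting $\omega$ to an $\OO_E$-stable Lagrangian summand compatible with (i)
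and (ii). By \eqref{hodge}, this means lifting the rank $2$ quotient
$\VV\to\LL$. So $\XX$ has the deformation theory of a Grassmannian, which gives
smoothness and the tangent bundle.

For properness, take a point $A$ over the fraction field of a discrete
valuation ring. After a finite extension, $A$ extends to a semi-abelian scheme
with $\OO_E$-action, and its Lie algebra still satisfies (i) and (ii). The
cocharacter group of the toric part of the special fibre is a projective
$\OO_E$-module. If it were nonzero, every $(\Lie A)_a$ would be nonzero. This
contradicts (i), because $l^3\geq8$ ensures that some $a$ lies outside
$\Phi\cup\{1\}$. So $A$ has good reduction, and all its structures extend.

(b) Each component of $X(\C)$ is a compact quotient of the symmetric domain of
$\mathrm{U}(2,n-2)$ by a torsion-free group. By Hirzebruch's proportionality
theorem \cite{Hi}, its Euler characteristic is nonzero, of sign $(-1)^d=1$. It
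remains to find one point.

Let $\Psi$ be the CM type formed by the embeddings $E\to\C$ that send $\zeta$
to some $\zeta^a$ with $a\in\Phi$. Let $\Psi'$ be obtained from $\Psi$ by
exchanging complex conjugation for the identity. Either type gives a complex
structure on $E^2\otimes\mathbb{R}$, polarized by
\[
\Tr_{E/\Q}\bigl(\eta\,(x_1\bar y_1+x_2\bar y_2)\bigr)
\]
for a totally imaginary $\eta\in E$ with suitable signs. At a finite place
$w\nmid l$ of $F$, the extension $E/F$ is unramified, so $-1=z\bar z$ for some
$z\in E\otimes_F F_w$. The lines spanned by $(1,z)$ and $(1,-z)$ are
complementary and isotropic. A lattice in the first, added to its dual in the
second, is self-dual. Hence $E^2$ contains an $\OO_E$-lattice on which the form
is integral, and perfect away from $l$. This defines an abelian variety with a
polarization of $l$-power degree. The product of one such variety of type
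$\Psi'$ and $n/2-1$ of type $\Psi$ satisfies (i) and (ii).
\end{proof}

We fix such a $D$.

\subsection{Level structures at $u$}

Let $G$ be the $u$-part of $A[p^\infty]$, where $A$ is the universal abelian
scheme. Over $X$, its Tate module $T$ is free of rank $n$ over $\OO_K$. Let
$Y_i\to X$ be the finite \'etale $\PGL_n(\OO_K/p^i)$-torsor of bases of
$T/p^iT$ modulo scalars.

\begin{lemma}\label{unramified}
The action of $\Gal(\overline{E}/E)$ on $H^*(Y_{i,\overline{E}},\Lambda)$
factors through $\Gal(E_S/E)$.
\end{lemma}

\begin{proof}
By the smooth and proper base change theorems, it suffices to show that the
normalization of $\XX$ in $Y_i$ is \'etale over $\XX$ away from $S$. This is
clear away from $p$. Let $x$ be a closed point of $\XX$ above a place $w\mid p$
other than $u$ and $\bar u$. Let $R$ be its completed strict henselization,
with residue field $k$. Normalization commutes with base change to $R$, by
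excellence. So we only need $\pi_1(R[1/p])$ to act on $T$ by scalars.

Since $w\neq u,\bar u$, the $u$-parts of $\LL$ and $\omega_{-1}$ vanish over
$R$. By \eqref{hodge} we get $\omega(G)=\varepsilon\HH(G)$, where
$\varepsilon\in\Z[\zeta]\otimes\Z[\zeta,1/l]$ is the projector onto the
components $a\notin\Phi$. Every $\OO_K$-linear endomorphism commutes with
$\varepsilon$. So by (D1), every element of $\End_{\OO_K}(G_k)$ lifts to $R$.

The covariant Dieudonn\'e module $M$ of $G_k$ is free of rank $n$ over
$\OO_K\otimes W(k)$, and its Verschiebung satisfies
$VM=(\varepsilon+p(1-\varepsilon))M$. As $\varepsilon+p(1-\varepsilon)$ is
central, conjugation by $V$ is a semilinear bijection of
$\End_{\OO_K\otimes W(k)}(M)$. Since $k$ is algebraically closed, its fixed
points form a $\Z_p$-structure on that module. Thus $\End_{\OO_K}(G_k)$ has
rank $n^2$ over $\OO_K$. Its lift acts faithfully on $T$, so it spans
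$\End_K(T[1/p])$. The group $\pi_1(R[1/p])$ commutes with it, and therefore
acts by scalars.
\end{proof}

\section{Monodromy on small balls}\label{balls}

Analytic spaces are taken in the sense of Berkovich. We recall three properties
of their \'etale cohomology.
\begin{itemize}
\item[(B1)] For a morphism $q$ of compact spaces, the geometric stalks of
$R^iq_*$ are the cohomology groups of the geometric fibres
\cite[Theorem 5.3.1]{Be1}.
\item[(B2)] A closed polydisc over $C$, with radii in $|C^\times|$, has the
$\Lambda$-cohomology of a point \cite[\S5]{Be2}. This uses $l\neq p$.
\item[(B3)] A proper variety over $C$ and its analytification have canonically
the same cohomology \cite[Theorem 7.1.1]{Be1}.
\end{itemize}
Throughout this section we fix $x\in X(C)=\XX(\OO_C)$, and we write
$G,T,\LL,\FF$ for the fibres at $x$.

\subsection{The Hodge--Tate maps}\label{HTmaps}

For $P\in T$, let $P_i$ be its image in $G[p^i](\OO_C)$. The Hodge--Tate map
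$\alpha_G:T\to\omega(G)$ sends $P$, modulo $p^i$, to the pull-back of the
invariant differential by $P_i:G^\vee[p^i]\to\mu_{p^i}$. The extension $\EE(G)$
is the push-out along this map \cite[IV.1]{Me}. So, with the appropriate sign
for $\alpha_G$, every lift $\widehat P_i\in\EE(G)(\OO_C)$ of $P_i$ satisfies
\begin{equation}\label{univ}
p^i\widehat P_i\in\alpha_G(P)+p^i\omega(G).
\end{equation}
A linear form $Q:T\to\Z_p$ is the same thing as a homomorphism
$G\to\mu_{p^\infty}$. The formula $(Q\otimes1)\circ j_G=dQ$ defines a map
$j_G:\Lie G\to T\otimes_{\Z_p}\OO_C$, which up to sign is the transpose of
$\alpha_{G^\vee}$. By a theorem of Tate and Fargues
\cite[Theorem 12.1.1]{SW}, the sequence
\[
0\longrightarrow\Lie G\otimes C\xrightarrow{\ j_G\ }T\otimes_{\Z_p}C
\xrightarrow{\ \alpha_G\ }\omega(G)\otimes C\longrightarrow0
\]
is exact. Using the inclusion $\LL\subset\Lie G$ and the projections
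$T\otimes_{\Z_p}\OO_C\to T\otimes_{\OO_K}\OO_C$ and $\omega(G)\to\FF$, we
obtain maps
\begin{equation}\label{HTseq}
\LL\xrightarrow{\ j\ }T\otimes_{\OO_K}\OO_C\xrightarrow{\ \alpha\ }\FF .
\end{equation}
After inverting $p$, these form the summand of the sequence above on which $K$
acts through $K\subset C$. Hence, over $C$, {\it the image of $j$ is a plane,
equal to the kernel of $\alpha$}.

\subsection{Computation of the monodromy}

Fix an integer $c\geq2$. Let $B=B(x)\subset X_C^{\mathrm{an}}$ be the set of
points congruent to $x$ modulo $p^{2c+2}$. Dividing \'etale coordinates at $x$
by $p^{2c+2}$ identifies $B$ with the closed unit polydisc. Let
$R=\OO_C\langle t_1,\dots,t_d\rangle$, and let $G'$ be the universal group over
$R$. It agrees with the constant group $G$ modulo $p^{2c+2}$.

We apply (D2) to the square-zero ideal generated by $p^{2c+2}$ in
$R/p^{3c+2}$. By \eqref{hodge}, only $\omega_1$ and $\omega_{-1}$ move in a
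deformation. Here $\omega_{-1}$ lies in the $\bar u$-part, so it does not
concern $G$. By Lemma \ref{moduli}(a), we therefore have
$\kappa=p^{2c+2}\theta$, where $\theta$ is the composite
\[
\omega(G)\longrightarrow\FF\xrightarrow{\ t\ }\LL\otimes R\subset\Lie G\otimes R,
\qquad t=t_1\theta_1+\dots+t_d\theta_d,
\]
and $\theta_1,\dots,\theta_d$ is a basis of $\Hom(\FF,\LL)$.

For a $p$-adically complete, $p$-torsion-free $R$-algebra $R'$, put
$G'(R')=\varprojlim G'(R'/p^k)$, and likewise for $G$ and $\EE(G)$. Reduction
modulo $p^k$ is surjective, and for $k\geq2$ the exponential identifies its
kernel with $p^k\Lie G'\otimes R'$. We draw two consequences.
\begin{itemize}
\item[(E1)] Two torsion points that are congruent modulo $p^2$ are equal.
\item[(E2)] If $p^iz\equiv0\bmod p^{i+k}$ with $k\geq2$, then $z$ is congruent
modulo $p^k$ to a point killed by $p^i$, namely $z-\exp(p^{-i}\log(p^iz))$.
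\end{itemize}

\begin{lemma}\label{monodromy}
{\rm(a)} For $i\leq2c$, each point of $G[p^i](\OO_C)$ extends to a section of
$G'[p^i]$ over $R$ that is constant modulo $p^{2c+2-i}$. In particular, each
$\gamma\in\pi_1(B,x)$ acts on $T/p^{3c}T$ as $1+p^{2c}M_\gamma$, with
$M_\gamma\in\End_{\OO_K}(T/p^cT)$.

{\rm(b)} For $P\in T$ and $Q\in\Hom(T,\Z_p)$, the character
$\gamma\mapsto-Q(M_\gamma P)\in\Z/p^c$ is the Kummer character of the function
$\exp\bigl(p^2\,dQ(\theta\alpha_G(P))\bigr)$ on $B$.
\end{lemma}

\begin{proof}
(a) Reduce the point modulo $p^{2c+2}$, lift it to $G'(R)$ and apply (E2). By
(E1), the resulting section has the given value at $x$.

(b) Put $\xi=\theta\alpha_G(P)$. Choose a connected finite \'etale Galois cover
of $B$, with a point $o$ above $x$, and let $R'$ be its ring of power-bounded
functions. If the cover is large enough, there is $z\in G(R')$ with
$p^cz=\exp(p^2\xi)$. Since $\xi$ vanishes at $x$, we may assume $z(o)=0$. Lift
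$P_{3c}$ and $z$ to points $\widehat P$ and $\hat z$ of $\EE(G)$, and lift
$\xi$ to $\hat\xi\in\HH(G)\otimes R$. By \eqref{univ} and the definition of
$z$,
\[
p^{3c}\widehat P\in\alpha_G(P)+p^{3c}\omega(G),\qquad
p^{3c}\hat z\in\exp(p^{2c+2}\hat\xi)+p^{2c}\omega(G)\otimes R'.
\]
Now reduce modulo $p^{3c+2}$ and apply the homomorphism $\rho$ of (D2). It
kills $p^c\omega(G)\otimes R'$. It sends $\alpha_G(P)$ to $p^{2c+2}\xi$ because
it restricts to $\kappa$. It sends $\exp(p^{2c+2}\hat\xi)$ to the same element
because it is the projection modulo $p^{2c+2}$. So $\rho(\widehat P-\hat z)$ is
killed by $p^{3c}$. Lifting this point to $G'(R')$ and applying (E2), we find
\[
P'\in G'[p^{3c}](R')\quad\text{with}\quad P'\equiv P_{3c}-z\pmod{p^2}.
\]
By (E1), $P'(o)=P_{3c}$. Next, $\gamma P'-P'\equiv z-\gamma z\pmod{p^2}$, and
$z-\gamma z$ is a constant section of $G[p^c]$. Evaluating at $o$ and using
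(E1) again, we obtain $M_\gamma P=z-\gamma z$ in $G[p^c](\OO_C)=T/p^cT$.
Finally, apply the homomorphism $Q:G\to\mu_{p^\infty}$. The function $s=Q(z)$
satisfies $s^{p^c}=\exp(p^2dQ(\xi))$, and $Q(\gamma z-z)=\gamma(s)/s$.
\end{proof}

\subsection{A vanishing result}\label{psi}

Let $\beta\in\mathrm{M}_n(\OO_K)$ have trace zero. The group $\Delta$ of the
cover $Y_{3c}\to Y_{2c}$ consists of the classes of the matrices $1+p^{2c}M$.
Choose $\Lambda$ large enough to admit an injective character
$\chi:\Z/p^c\to\Lambda^\times$. Since $\tr\beta=0$, the formula
\[
\psi(1+p^{2c}M)=\chi\bigl(\Tr_{K/\Q_p}\tr(\beta M)\bigr)
\]
defines a character of $\Delta$.

Choose an $\OO_K$-basis of $T$. It defines a point $y\in Y_{3c}(C)$ above $x$,
and an action of $\beta$ on $T$. By Lemma \ref{monodromy}(a), the cover
$Y_{2c}$ splits over $B$. So the preimage of $B$ in
$Y_{3c,C}^{\mathrm{an}}$ is a disjoint union of $\Delta$-torsors over $B$. Let
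$B_y$ be the one containing $y$.

\begin{prop}\label{vanishing}
If $\|\alpha\beta j\|\geq|p^{c-2}|$, then $H^*(B_y,\Lambda)^\psi=0$.
\end{prop}

\begin{proof}
Let $P^1,\dots,P^n$ be the chosen basis. Let $Q^k:T\to\Z_p$ be the composite of
$\beta$, the $k$-th coordinate and $\Tr_{K/\Q_p}$. Then
$\Tr_{K/\Q_p}\tr(\beta M)=\sum_kQ^k(MP^k)$. Also $j_G(\LL)$ lies in the summand
where $K$ acts through $K\subset C$, so $dQ^k$ restricted to $\LL$ is the
$k$-th coordinate of $\beta j$. It follows that
\[
\sum_kdQ^k(\theta\alpha_G(P^k))=\tr(\beta\,j\,t\,\alpha)=\tr(t\,\alpha\beta j).
\]
This is a linear form in $t_1,\dots,t_d$, of norm $\|\alpha\beta j\|$. After a
change of coordinates in $\mathrm{GL}_d(\OO_C)$, its product with $p^2$ is
$at_1$, with $|p^c|\leq|a|\leq|p^2|$.

By Lemma \ref{monodromy}(b), the character
$\gamma\mapsto\psi(1+p^{2c}M_\gamma)$ is the composite of the Kummer character
of $\exp(at_1)$ with $\chi^{-1}$. So $H^*(B_y,\Lambda)^\psi$ is the eigenspace,
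for an injective character of $\mu_{p^c}$, in the cohomology of the cover
$s^{p^c}=\exp(at_1)$ of $B$. This cover is the product of a polydisc with
\[
\{\,s:\ |s^{p^c}-1|\leq|a|\,\}.
\]
Like every preimage of a closed disc under a nonconstant polynomial, this set
is a finite disjoint union of closed discs. By (B2), the cover has cohomology
only in degree $0$. The set contains the $\mu_p$-stable disc
$|s-1|\leq|p|^{1/(p-1)}$, on which $|s^{p^c}-1|<|p^c|$. So $\mu_p$ preserves
one connected component, and hence all of them, as $\mu_{p^c}$ permutes them
transitively. Thus $\mu_p$ acts trivially on the cohomology, and no injective
character occurs.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{proof}

From now on, $X$ and $Y_i$ are viewed as analytic spaces over the completion of
$\Kb$. We assume that $\beta$ has trace zero and $n$ distinct eigenvalues in
$\Kb$. For each eigenvalue $b$, fix an eigenvector $e_b\in\OO_{\Kb}^n$ of norm
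$1$. The letter $J$ runs over the unordered pairs of distinct eigenvalues.

\subsection{The critical locus}

A point $y$ of the compact topological space $Y_\infty=\varprojlim Y_i$ is
represented by a point of some $\XX(\OO_C)$, with a basis of $T$ given up to a
scalar in $\OO_K^\times$. Using the maps \eqref{HTseq}, set
\[
f(y)=\|\alpha\beta j\|,\qquad f_J(y)=\max_{b\in J}\|\alpha(e_b)\|.
\]
These functions are continuous. Indeed, $\alpha$ and $j$ modulo $p^i$ are
defined by the $p^i$-torsion points of $G$ and $G^\vee$. On the normalization
of $\XX_{\OO_K}$ in a cover trivializing these groups, the torsion points
extend to sections, so $\alpha$ and $j$ are maps of vector bundles modulo
$p^i$. Hence $\max(f,|p^i|)$ and $\max(f_J,|p^i|)$ come from continuous
functions on $Y_i$, and they converge uniformly to $f$ and $f_J$.

\begin{lemma}\label{critical}
There are a real number $\delta$ and an integer $c\geq2$, with $|p^c|<\delta$,
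such that the sets $U_J=\{f_J<\delta\}$ are pairwise disjoint and
$f\geq|p^{c-2}|$ outside their union.
\end{lemma}

\begin{proof}
The kernel of $\alpha$ is a plane, so it cannot contain three of the $e_b$.
Thus $\max(f_J,f_{J'})$ never vanishes when $J\neq J'$, and compactness
provides $\delta>0$. If $f(y)=0$, the plane $\ker\alpha=\mathrm{im}\,j$ is
stable under $\beta$. It is then spanned by two eigenvectors, so some $f_J(y)$
is zero. Hence $f$ has a positive lower bound on the compact complement of
$\bigcup_JU_J$, and any large $c$ will do.
\end{proof}

Fix such $\delta$ and $c$. Put $Y=Y_{3c}$, and let $\psi$ be as in
\S\ref{psi}. Since $|p^c|<\delta$, each $U_J$ comes from an open subset of
$Y_c$, and we now regard it as a $\Delta$-stable open subset of $Y$. These sets
have two further properties.

First, $\sigma(U_J)=U_{\sigma J}$ for $\sigma\in\Gal(\Kb/K)$. This is because
the tower and $\beta$ are defined over $K$, and $\sigma(e_b)$ is a unit
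multiple of $e_{\sigma b}$.

Second, {\it over any $C$, each torsor $B_y$ is either contained in $U_J$ or
disjoint from it}. Indeed, by Lemma \ref{monodromy}(a) with $i=c$, the group
$G'[p^c]$ and its basis are constant modulo $p^c$ along $B_y$. So $\alpha$ is
constant modulo $p^c$ there, and $\max(f_J,|p^c|)$ is constant.

\subsection{Localization of the cohomology}

\begin{prop}\label{localization}
The natural map
$\bigoplus_JH^*_c(U_J,\Lambda)^\psi\to H^*(Y,\Lambda)^\psi$ is an isomorphism.
\end{prop}

\begin{proof}
Let $Z$ be the complement of $U=\bigsqcup_JU_J$ in $Y$. Let $\Lambda_Z$ be the
quotient of the constant sheaf on $Y$ by the extension by zero of its
restriction to $U$. By the long exact sequence, we must show that
$H^*(Y,\Lambda_Z)^\psi=0$.

Let $W\subset X\times Y$ be the set of pairs $(x,y)$ such that $x$ and the
image of $y$ in $X$ are congruent modulo $p^{2c+2}$. It is a compact analytic
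domain, being the preimage of the domain of $X\times X$ where the equations of
the diagonal of $\XX\times\XX$ have absolute value at most $|p^{2c+2}|$. The
group $\Delta$ acts on it through $Y$. Let $q_1:W\to X$ and $q_2:W\to Y$ be the
projections.

The geometric fibres of $q_2$ are closed polydiscs, and $q_2^*\Lambda_Z$ is
constant on each of them. By (B1) and (B2),
\[
H^*(Y,\Lambda_Z)=H^*(W,q_2^*\Lambda_Z).
\]
The fibre of $q_1$ at $x\in X(C)$ is the preimage of $B(x)$, a disjoint union
of torsors $B_y$. Each of them lies in $U$ or in $Z$. In the first case
$\Lambda_Z$ is zero on it. In the second case $\Lambda_Z$ is constant on it,
and $H^*(B_y,\Lambda)^\psi=0$ by Lemma \ref{critical} and Proposition
\ref{vanishing}. By (B1), the sheaves $(R^iq_{1*}q_2^*\Lambda_Z)^\psi$ are all
zero. The Leray spectral sequence of $q_1$ now gives
$H^*(W,q_2^*\Lambda_Z)^\psi=0$.
\end{proof}

\subsection{End of the proof}

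Suppose that $\sigma\neq1$ lies in the kernel of $\Gal(\Kb/K)\to\Gal(E_S/E)$.
Since $-1$ is a sum of squares in $K$, the Artin--Schreier theorem shows that
$\sigma^2\neq1$. Choose a finite Galois extension $L/K$, of even degree
$n\geq4$, on which $\sigma^2$ is nontrivial. Choose $b\in\OO_L$ of trace zero
with $L=K(b)$, and let $\beta\in\mathrm{M}_n(\OO_K)$ be the companion matrix of
its minimal polynomial. Every eigenvalue of $\beta$ generates $L$, so
$\sigma^2$ fixes none of them. Consequently $\sigma J\neq J$ for every pair
$J$.

Apply the constructions above to this $n$ and this $\beta$. By Lemma
\ref{unramified} and (B3), $\sigma$ acts trivially on $H^*(Y,\Lambda)$. But in
the decomposition of Proposition \ref{localization}, it carries the summand
indexed by $J$ onto the summand indexed by $\sigma J\neq J$. So every summand
is zero, and $H^*(Y,\Lambda)^\psi=0$.

On the other hand, the cohomology of $Y$ can be computed on complex points.
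Lift a triangulation of $Y_{2c}(\C)$ to its $\Delta$-torsor $Y_{3c}(\C)$. The
cochain complex is free over $\Lambda[\Delta]$, with one generator for each
simplex of $Y_{2c}(\C)$. Therefore
\[
\sum_i(-1)^i\dim_\Lambda H^i(Y,\Lambda)^\psi
\]
is the Euler characteristic of $Y_{2c}(\C)$. This is $\deg(Y_{2c}/X)$ times the
Euler characteristic of $X(\C)$, so it is positive by Lemma \ref{moduli}(b).
This contradiction proves Theorem \ref{T1}. \qed

\end{document}
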